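\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\CT}{\mathcal{C_T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\title{\sffamily\bfseries\Large The Berezin Transform and the Commutator Ideal\\ on General Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textit{Abstract}. Axler and Zheng used the Berezin transform to describe the commutator ideal of the Toeplitz algebra of the disk. We extend their theorem to every plane domain with a nonzero Bergman space. We also show that it fails on a bounded pseudoconvex domain in each dimension $n\ge2$, and on a smoothly bounded one in~$\C^4$.
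\end{quote}

\section{Introduction}

Let $\Omega$ be a domain in $\C^n$, equipped with Lebesgue measure $dV$. The square integrable holomorphic functions on $\Omega$ form the \emph{Bergman space} $L^2_a$, whose norm we write as $\|\ \|$. Let $K_z$ be the reproducing kernel at $z$, and put $K(z)=K_\Omega(z)=\|K_z\|^2$. We always assume that $K>0$, so that $k_z=K_z/\|K_z\|$ is defined. This holds for bounded domains. It also holds for plane domains with nonpolar complement, which are the plane domains with $L^2_a\ne\{0\}$. We write $D$ for the unit disk and $\B$ for the unit ball.

A bounded operator $S$ on $L^2_a$ has the \emph{Berezin transform}
\[
\tilde S(z)=\ip{Sk_z,k_z}.
\]
Multiplication by a function $g\in H^\infty=H^\infty(\Omega)$ is denoted by $T_g$. These operators generate a $C^*$-algebra $\T$, the \emph{Toeplitz algebra}. Its \emph{commutator ideal} $\CT$ is the closed ideal generated by its commutators. We write $\M$ for the maximal ideal space of $H^\infty$.

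On the disk, McDonald and Sundberg \cite{McS} identified $\T/\CT$ with $C(\M_1)$, where $\M_1\subset\M$ is the set of one-point parts. Axler and Zheng (\cite{AZ}, Theorem~2.16) then proved that an operator $S\in\T$ belongs to $\CT$ exactly when $\tilde S$ vanishes on $\M_1$. Both theorems rest on the corona theorem and Hoffman's theory of parts. Su\'arez \cite{Sua} extended them to a wide class of symbol algebras on the disk.

Less is known on other domains. Axler, Conway, and McDonald \cite{ACM} treated arbitrary bounded plane domains, but with symbols continuous on the closure. Sundberg \cite{Sun} described $\T/\CT$ abstractly in great generality. Davidson and Douglas \cite{DD} showed, for a large class of Hilbert spaces of holomorphic functions, that the Berezin transform produces characters at generalized peak points, and they compared the resulting ideal with the commutator ideal. Our aim is to decide in which dimensions the Axler--Zheng theorem holds for all domains.

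Section~2 formulates the question. There is a largest set $\Z$ in the Stone--\v Cech compactification of $\Omega$ on which the Berezin transforms of all members of $\CT$ vanish. We ask whether $\tilde S|_\Z=0$ forces $S\in\CT$, and we reduce this to a question about multiplication operators (Proposition~\ref{reduce}).

Section~3 contains the estimates. The principal one (Lemma~\ref{LP}) is an inequality of Littlewood--Paley type that holds with the same constant on all plane domains.

In Section~4 we prove the main theorem (Theorem~\ref{main} and Corollary~\ref{plane}): the answer is yes on every plane domain, whatever its connectivity or boundary. We identify $\T/\CT$ in terms of the hyperbolic metric and compute the distance from $S$ to $\CT$. The proof also covers bounded convex, bounded homogeneous, and strongly pseudoconvex domains, and all finite products of the domains mentioned. It uses no corona theorem.

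In Section~5 we show that the answer is no on a bounded pseudoconvex domain in $\C^n$ for every $n\ge2$ (Theorem~\ref{two}). A smooth boundary does not restore the theorem (Theorem~\ref{smooth}).

\section{Characters of the Toeplitz Algebra}

Every bounded continuous function on $\Omega$, and so every Berezin transform, extends continuously to the Stone--\v Cech compactification $\beta\Omega$. This device is also used in \cite{DD}. Let $\iota\colon\beta\Omega\to\M$ be the natural map.

By a \emph{tuple} we mean a finite list $g=(g_1,\dots,g_d)$ of functions in $H^\infty$, and $|g|$ is its Euclidean length. We call $g$ \emph{bounded below} if there is $c>0$ with $\|gf\|\ge c\|f\|$ for all $f\in L^2_a$. Put $\var_g(z)=\|(g-g(z))k_z\|^2$. The reproducing property gives
\begin{equation}\label{var}
\|(g-\lambda)k_z\|^2=\var_g(z)+|g(z)-\lambda|^2
\end{equation}
for constant $\lambda$. In particular, $\|gk_z\|\ge|g(z)|$. Define
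\[
\Z=\{x\in\beta\Omega:\var_g(x)=0\text{ for all }g\in H^\infty\}.
\]
By \eqref{var} and compactness, a point $m\in\M$ satisfies
\begin{equation}\label{image}
m\in\iota(\Z)\iff\inf_z\|(g-m(g))k_z\|=0\text{ for every tuple }g.
\end{equation}

The following lemma goes back to Bunce \cite{Bun}; see also \cite{Sun}.

\begin{lemma}\label{char}
If $x\in\Z$, then $S\mapsto\tilde S(x)$ is a character of $\T$. A tuple $g$ fails to be bounded below if and only if some character of $\T$ annihilates every $T_{g_i}$.
\end{lemma}

\begin{proof}
Suppose $(f_\alpha)$ is a net of unit vectors such that for each $h\in H^\infty$ there is a scalar $\lambda_h$ with $\|(h-\lambda_h)f_\alpha\|\to0$. Then also $\|(T_h-\lambda_h)^*f_\alpha\|\to0$, since multiplication operators are hyponormal. Taking products, sums, and limits, we find for each $S\in\T$ a scalar $\chi(S)$ with $\|(S-\chi(S))f_\alpha\|\to0$, and $\chi$ is a character. The choice $f_\alpha=k_{z_\alpha}$ with $z_\alpha\to x$ proves the first assertion.

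Suppose $g$ is not bounded below, and let $h\in H^\infty$. The bounded sequences $(f_j)$ in $L^2_a$ with $\|gf_j\|\to0$, modulo null sequences, form a nonzero Banach space. Multiplication by $h$ acts on this space and has an approximate eigenvalue $\lambda$, with $|\lambda|\le\|h\|_\infty$. Thus $(g,h-\lambda)$ is not bounded below. Repetition and compactness give a net as above with $\|gf_\alpha\|\to0$, and hence the required character. Conversely, such a character shows that $\sum T_{g_i}^*T_{g_i}$ is not invertible.
\end{proof}

Since $\var_g$ is the Berezin transform of $T_g^*T_g-T_gT_g^*$, the lemma shows that $\Z$ is exactly the common zero set of the Berezin transforms of the members of $\CT$. We say that $\Omega$ has the \emph{Berezin property} if
\[
\CT=\{S\in\T:\tilde S|_\Z=0\}.
\]
If this fails, then no condition of the form ``$\tilde S\to0$ along certain prescribed nets'' describes $\CT$. The property is invariant under biholomorphic maps.

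\begin{proposition}\label{reduce}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\Omega$ has the Berezin property;
\item[(b)] every tuple $g$ with $\inf_z\|gk_z\|>0$ is bounded below;
\item[(c)] every character of $\T$ has the form $S\mapsto\tilde S(x)$ with $x\in\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $\|gk_z\|^2\ge\delta>0$ for all $z$, but $g$ is not bounded below. Put $A=\sum T_{g_i}^*T_{g_i}$, and let $S$ be the positive part of $\delta-A$. Lemma~\ref{char} gives a character with $\chi(S)=\delta$, so $S\notin\CT$. It also gives $\tilde S(x)=\max(\delta-\tilde A(x),0)=0$ for $x\in\Z$. Hence (a) implies (b).

Assume (b), let $\chi$ be a character, and put $m(h)=\chi(T_h)$. No tuple $g-m(g)$ is bounded below, so \eqref{image} gives $x\in\Z$ with $\iota(x)=m$. The characters $\chi$ and $S\mapsto\tilde S(x)$ agree on the generators of $\T$, which proves (c).

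Finally, (c) implies (a) because $\CT$ is the intersection of the kernels of the characters.
\end{proof}

\section{Concentration of the Reproducing Kernels}

To verify condition (b) above, we must find kernels whose mass lies where $g$ is small. We will locate this mass with the Green function. Throughout this section $\Omega$ is pseudoconvex.

For $a\in\Omega$, let $-G_a$ be the largest plurisubharmonic function $u\le0$ on $\Omega$ such that $u(w)-\log|w-a|$ is bounded above near $a$. In the plane, $G_a(w)=G(w,a)$ is the classical positive Green function. The definition gives
\begin{equation}\label{schwarz}
|g-g(a)|\le2e^{-G_a}\quad\text{if }\|g\|_\infty\le1,
\end{equation}
and the Schwarz lemma for subharmonic functions gives
\begin{equation}\label{disk}
G_{\psi(0)}(\psi(\zeta))\ge\log(1/|\zeta|)\quad\text{for holomorphic }\psi\colon D\to\Omega.
\end{equation}
We will use the following case of a theorem of Berndtsson (\cite{Ber}, Theorem~1.1). If $u$ is plurisubharmonic on a pseudoconvex domain containing $a$, then
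\begin{equation}\label{convex}
t\mapsto\log K_{\{u<t\}}(a)\quad\text{is convex for }t>u(a).
\end{equation}
The next estimate is due to B\l ocki \cite{Blo}, and the proof is Lempert's (see \cite{BL}, Section~2).

\begin{lemma}\label{blocki}
If $t>0$, then
\[
K(a)\ge e^{-2nt}K_{\{G_a>t\}}(a)\quad\text{and}\quad\int_{\{G_a\le t\}}|k_a|^2\,dV\le2nt.
\]
\end{lemma}

\begin{proof}
For large $t$, the set $\{G_a>t\}$ contains a ball about $a$ of radius $ce^{-t}$. So the convex function $\log K_{\{G_a>t\}}(a)-2nt$ is bounded above as $t\to\infty$, and is therefore nonincreasing. Since $\{G_a>t\}=\Omega$ for $t<0$, the first inequality follows. The second follows from
\[
\int_{\{G_a>t\}}|k_a|^2\,dV\ge\frac{|k_a(a)|^2}{K_{\{G_a>t\}}(a)}\ge e^{-2nt}.\qedhere
\]
\end{proof}

For $M>0$, an \emph{$M$-chart at $a$} is an injective holomorphic map $\psi\colon\B\to\Omega$ with $\psi(0)=a$ and $\psi(\B)\supset\{G_a>M\}$. We write $J\psi$ for the complex Jacobian determinant. At a point with such a chart, the kernel behaves as it does on the ball.

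\begin{lemma}\label{chart}
Suppose $\psi$ is an $M$-chart at $a$. Then
\begin{enumerate}
\item[(a)] $\{G_a>M+\log(1/r)\}\subset\psi(r\B)$ for $0<r<1$;
\item[(b)] $K(a)|J\psi(0)|^2\ge e^{-2nM}K_\B(0)$;
\item[(c)] for each $\eps>0$ there is $C$, depending only on $\eps,M,n$, such that
\[
\|gk_a\|^2\le\eps+C\sup_{\psi(\B/2)}|g|^2\quad\text{whenever }\|g\|_\infty\le1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Off $\psi(\B)$ we have $-G_a\ge-M$. Hence the function equal to $\max(-G_a,\log|\psi^{-1}|-M)$ on $\psi(\B)$ and to $-G_a$ elsewhere is plurisubharmonic. By maximality it equals $-G_a$, which proves (a). Part (b) follows from Lemma~\ref{blocki}, because $K_{\{G_a>M\}}(a)\ge K_{\psi(\B)}(a)$.

For (c), suppose $|g|\le\eta<1$ on $\psi(\B/2)$. Put $L=M+\log4$ and $u=L\log|g|/\log(1/\eta)$. By (a), we have $u\le-L\le-G_a$ on $\psi(\B/2)\setminus\psi(\overline\B/4)$. Thus the function equal to $-G_a$ on $\psi(\B/2)$ and to $\max(-G_a,u)$ elsewhere is plurisubharmonic, and it too equals $-G_a$. Therefore $u\le\max(-G_a,-L)$ on $\Omega$. For $0<t<L$ this gives $|g|\le\eta^{t/L}$ on $\{G_a>t\}$, and Lemma~\ref{blocki} yields
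\[
\|gk_a\|^2\le2nt+\eta^{2t/L}.
\]
Choose $t$ and then $\eta$ to make the right side less than $\eps$, and take $C=\eta^{-2}$.
\end{proof}

On a general plane domain, no single $M$ provides charts at all points. Where a chart is missing, we will move to a different kernel, found by averaging. The next lemma makes this possible. It is a weighted relative of the identity $\int\var_gK\,dV=\pi^{-1}\int|g'|^2\,dV$ of Arazy, Fisher, Janson, and Peetre \cite{AFJP}.

\begin{lemma}\label{LP}
If $\Omega\subset\C$ has nonpolar complement, $a\in\Omega$, and $\|g\|_\infty\le1$, then
\[
\int_\Omega G_a(z)\var_g(z)^2K(z)\,dV(z)\le8.
\]
\end{lemma}

\begin{proof}
Put $I(z)=\int|g-g(z)|^4|K_z|^2\,dV$. The Cauchy--Schwarz inequality gives $\var_g^2K\le I$, so it suffices to prove that $\int G_aI\,dV\le8$. Green functions and Bergman kernels converge pointwise along an increasing exhaustion. By Fatou's lemma we may therefore assume that $\Omega$ is bounded, with analytic boundary, and that $g$ is holomorphic near $\overline\Omega$.

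Fix $z$, and put $h=g-g(z)$ and $u(w)=\frac2\pi\,\partial_zG(w,z)$. Then $u=0$ on $\partial\Omega$, and $u(w)-1/(\pi(w-z))$ is smooth. The classical formula $K_z(w)=-\frac2\pi\,\partial_w\partial_{\bar z}G(w,z)$ says that $\bar\partial u=-\overline{K_z}$ away from $z$. The factor $|h|^4$ absorbs the pole of $u$, so integration by parts gives
\[
I(z)=-\int|h|^4K_z\,\bar\partial u\,dV=2\int uK_zh^2\,\overline{hg'}\,dV
\le2I(z)^{1/2}\Bigl(\int|uhg'|^2\,dV\Bigr)^{1/2}.
\]
Now $|u(w)|=|\nabla G_w(z)|/\pi$. By \eqref{schwarz} and the symmetry of $G$,
\begin{equation}\label{Ibound}
I(z)\le\frac{16}{\pi^2}\int|g'(w)|^2e^{-2G_w(z)}|\nabla G_w(z)|^2\,dV(w).
\end{equation}

On a regular level set $\{G_w=t\}$, the measure $|\nabla G_w|\,ds/2\pi$ is harmonic measure at $w$ for $\{G_w>t\}$. The mean of the superharmonic function $G_a$ against it is at most $G_a(w)$. By the coarea formula,
\[
\int G_ae^{-2G_w}|\nabla G_w|^2\,dV\le2\pi G_a(w)\int_0^\infty e^{-2t}\,dt=\pi G_a(w).
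\]
Green's formula for $|g|^2$ gives $\int G_a|g'|^2\,dV\le\pi/2$. Multiplying \eqref{Ibound} by $G_a(z)$ and integrating now completes the proof.
\end{proof}

Call a plane domain \emph{reduced} if its complement in the Riemann sphere has no nonempty relatively open polar subset. After a M\"obius transformation, each plane domain with nonpolar complement is a reduced domain minus a relatively closed polar set. Such sets are removable for $L^2_a$ and for $H^\infty$, so nothing is lost by considering reduced domains.

The open set $\{G_a>M\}$ is connected, since otherwise we could replace $G_a$ by $M$ on a component missing $a$. If it is simply connected, then a Riemann map onto it is an $M$-chart at $a$. The next lemma handles the other case.

\begin{lemma}\label{loop}
Suppose $\Omega\subset\C$ is reduced and $\{G_a>M\}$ is not simply connected. Then there is a probability measure $\sigma$ on $\Omega$ such that
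\[
\int\|gk_z\|^2\,d\sigma(z)\le2|g(a)|^2+8e^{-M/2}+8M^{-1/2}
\]
whenever $\|g\|_\infty\le1$.
\end{lemma}

\begin{proof}
The set $\{G_a>M\}$ contains a Jordan polygon $\gamma$ that surrounds a point outside this set. By the minimum principle, $\gamma$ surrounds a point of $\C\setminus\Omega$. So $\gamma$ splits the complement of $\Omega$ in the sphere into two nonempty compact sets. Both are nonpolar, because $\Omega$ is reduced. They therefore form a condenser of positive capacity.

Exhaust $\Omega$ by increasing, smoothly bounded, relatively compact domains $\Omega_j\supset\gamma$. Let $\omega_j$ be the continuous function that is harmonic on $\Omega_j$, equals $1$ on the part of $\C\setminus\Omega_j$ inside $\gamma$, and equals $0$ on the part outside $\gamma$. Let $\mathcal E_j$ be its Dirichlet integral. Then
\[
\|\nabla(\omega_j-\omega_l)\|^2=\mathcal E_j-\mathcal E_l\quad\text{for }l>j,
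\]
and each $\mathcal E_j$ is at least the capacity of the condenser. Hence $\partial\omega_j$ converges in $L^2$ to a nonzero function $f\in L^2_a$.

The maximum principle, applied on each side of $\gamma$, gives
\[
G_a\ge M\min(\omega_j,1-\omega_j)\quad\text{on }\Omega_j.
\]
All regular level sets of $\omega_j$ carry the same flux, so half of $\mathcal E_j$ comes from $\{1/4<\omega_j<3/4\}$. It follows that at least half of $\|f\|^2$ comes from $U=\{G_a>M/4\}$.

Let $\sigma$ be the measure $1_U|f|^2\,dV$, normalized to have mass one. Because $|f|^2\le\|f\|^2K$, we have $d\sigma\le(8/M)G_aK\,dV$. Lemma~\ref{LP} gives $\int\var_g^2\,d\sigma\le64/M$, and so $\int\var_g\,d\sigma\le8M^{-1/2}$. On $U$ we have $|g|^2\le2|g(a)|^2+8e^{-M/2}$, by \eqref{schwarz}. Now apply \eqref{var}.
\end{proof}

\section{The Berezin Transform on the Commutator Ideal}

We now assemble these estimates into the main theorem. A bounded domain is \emph{uniformly squeezing} if there is $s\in(0,1)$ such that each point $z$ admits an injective holomorphic map $F_z\colon\Omega\to\B$ with $F_z(z)=0$ and $F_z(\Omega)\supset s\B$. Such domains are pseudoconvex \cite{Yeu}. They include the bounded homogeneous domains, the bounded convex domains \cite{KZ}, and the strongly pseudoconvex domains \cite{DGZ}. Call $\Omega$ \emph{admissible} if it is a product of finitely many factors, each of which is a reduced plane domain or is uniformly squeezing.

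We need substitutes for the M\"obius maps of the disk. On a plane factor, let $\Phi_z\colon D\to\Omega$ be a universal covering map with $\Phi_z(0)=z$. On a uniformly squeezing factor, let $\Phi_z(\zeta)=F_z^{-1}(s\zeta)$. The latter is an $M$-chart with $M=\log(1/s)$, since $G_z\le\log(1/|F_z|)$. On a product, take the product map. Thus $\Phi_z$ is defined on a product $Q$ of unit balls. Let $\mu_z$ be the image under $\Phi_z$ of normalized volume on $Q$.

\begin{lemma}\label{three}
If $\Omega$ is admissible, then the following hold for some $r\in(0,1/2]$.
\begin{enumerate}
\item[(a)] If $\psi\colon D\to\Omega$ is holomorphic and $\psi(0)=z$, then $\psi(rD)\subset\Phi_z(Q/2)$.
\item[(b)] There is a Borel function $\kappa\ge0$ with $\sup_w\int\kappa(z,w)\,dV(z)<\infty$ such that
\[
\frac1{|J\Phi_z(0)|^2}\int_{rQ}(u\circ\Phi_z)|J\Phi_z|^2\,dV\le\int_\Omega\kappa(z,w)u(w)\,dV(w)
\]
for all $z\in\Omega$ and all Borel functions $u\ge0$.
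\item[(c)] For each $\eps>0$ there is $C$ such that each $a\in\Omega$ admits a probability measure $\sigma$ on $\Omega$ with
\[
\int\|gk_z\|^2\,d\sigma(z)\le\eps+C\int|g|^2\,d\mu_a\quad\text{whenever }\|g\|_\infty\le1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
First let $\Omega$ be a reduced plane domain, and take $r=1/2$. To get (a), lift $\psi$ and apply the Schwarz lemma. Let $N(z,w)$ count the preimages of $w$ under $\Phi_z$ in $rD$. This is the number of deck transformations that move a fixed lift of $w$ to within pseudohyperbolic distance $r$ of a fixed lift of $z$, so $N$ is symmetric. With $\kappa(z,w)=N(z,w)/|\Phi_z'(0)|^2$ we have equality in (b). The substitution $z=\Phi_w(\zeta)$ gives
\[
\int\kappa(z,w)\,dV(z)=\int_{rD}(1-|\zeta|^2)^{-2}\,dV(\zeta).
\]
For (c), choose $M$ with $8e^{-M/2}+8M^{-1/2}\le\eps$. Note that $|g|^2\le4\int|g|^2\,d\mu_a$ on $\Phi_a(D/2)$. If $\{G_a>M\}$ is not simply connected, use Lemma~\ref{loop}. Otherwise there is an $M$-chart $\psi$ at $a$, and $\psi(D/2)\subset\Phi_a(D/2)$ by (a). Lemma~\ref{chart}(c) then lets us take the point mass at $a$ for $\sigma$.

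Next let $\Omega$ be uniformly squeezing, and take $r=s/2$. Part (a) follows from \eqref{disk} and Lemma~\ref{chart}(a), and part (c) follows from Lemma~\ref{chart}(c). Let $R$ be the set of pairs $(\psi(0),\psi(\zeta))$ with $\psi\colon D\to\Omega$ holomorphic and $|\zeta|<r$. As a sublevel set of the Lempert function, $R$ is open and symmetric. Moreover,
\[
\Phi_z(r\B)\subset\{w:(z,w)\in R\}\subset\Phi_z(\B/2).
\]
By Lemma~\ref{chart}(b), the inequality in (b) holds with $\kappa$ a constant multiple of $K(z)1_R(z,w)$. The integrals of $\kappa$ are bounded because
\[
\int_{\Phi_w(\B/2)}K_\Omega\,dV\le\int_{\B/2}K_\B\,dV.
\]

For a product of two domains, take the smaller $r$, the product of the functions $\kappa$, and the product of the measures $\sigma$. Applying (c) in one variable and then in the other gives the bound $\eps_1+C_1\eps_2+C_1C_2\int|g|^2\,d\mu_a$. Choose $\eps_1=\eps/2$ and then $\eps_2=\eps/(2C_1)$.
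\end{proof}

Define
\[
E(z)=\{\psi(\zeta):\psi\colon D\to\Omega\text{ is holomorphic},\ \psi(0)=z,\ |\zeta|<1/2\}.
\]
On a plane domain this is the hyperbolic disk about $z$ of a fixed radius. Note that $\Phi_z(Q/2)\subset E(z)$.

For the disk and for smooth strongly pseudoconvex domains, criteria like the next one are known from the theory of dominating sets; see Luecking \cite{Lue} and Green and Wagner \cite{GW}. The last step of our proof, in which a local inequality is integrated and its error absorbed, follows Luecking.

\begin{theorem}\label{below}
Suppose $\Omega$ is admissible and $g$ is a tuple. The following are equivalent:
\begin{enumerate}
\item[(a)] $g$ is bounded below;
\item[(b)] $\inf_z\|gk_z\|>0$;
\item[(c)] $\inf_z\sup_{E(z)}|g|>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $|g|\le1$. Clearly (a) implies (b).

If (c) fails, then there are points $a_j$ with $g\circ\Phi_{a_j}\to0$ on $Q/2$, and hence on $Q$ by Vitali's theorem. Thus $\int|g|^2\,d\mu_{a_j}\to0$. Lemma~\ref{three}(c), applied to each component of $g$, shows that (b) fails.

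Assume (c), and let $\eps>0$. We claim that there is $C$ such that
\begin{equation}\label{local}
|F(0)|^2\le\int_{rQ}\bigl(\eps+C|g\circ\Phi_z|^2\bigr)|F|^2\,dV
\end{equation}
for all $z\in\Omega$ and all $F$ holomorphic on $Q$. Otherwise there are points $z_j$ and functions $F_j$, bounded in $L^2(rQ)$, such that $F_j(0)=1$ and $(g\circ\Phi_{z_j})F_j\to0$ in $L^2(rQ)$. Along a subsequence, $F_j\to F$ locally uniformly on $rQ$ and $g\circ\Phi_{z_j}\to h$ locally uniformly on $Q$. Since $hF=0$ and $F(0)=1$, we have $h=0$. By Lemma~\ref{three}(a) and Vitali's theorem, $g\circ\psi_j\to0$ locally uniformly for every choice of holomorphic maps $\psi_j\colon D\to\Omega$ with $\psi_j(0)=z_j$. Hence $\sup_{E(z_j)}|g|\to0$, contrary to (c).

Now let $f\in L^2_a$ and apply \eqref{local} to $F=(f\circ\Phi_z)J\Phi_z$. Lemma~\ref{three}(b) gives
\[
|f(z)|^2\le\int\kappa(z,w)\bigl(\eps+C|g(w)|^2\bigr)|f(w)|^2\,dV(w).
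\]
Integration in $z$ yields $\|f\|^2\le A\eps\|f\|^2+AC\|gf\|^2$, where $A$ depends only on $\Omega$. Taking $\eps=1/(2A)$ proves (a).
\end{proof}

Let $\M_1$ be the set of $m\in\M$ such that every neighborhood of $m$ contains $\iota(E(z))$ for some $z\in\Omega$. On the disk this says that the Hoffman map of $m$ is constant, so $\M_1$ has its usual meaning there. We can now state the main result.

\begin{theorem}\label{main}
Suppose $\Omega$ is admissible and $S\in\T$. Then
\[
\dist(S,\CT)=\max_{x\in\Z}|\tilde S(x)|.
\]
In particular, $S\in\CT$ if and only if $\tilde S|_\Z=0$. Furthermore, $\iota(\Z)=\M_1$, the value of $\tilde S$ at $x\in\Z$ depends only on $\iota(x)$, and the resulting map $S\mapsto\tilde S|_{\M_1}$ induces a $*$-isomorphism of $\T/\CT$ onto $C(\M_1)$.
\end{theorem}

\begin{proof}
A point $m$ lies in $\M_1$ exactly when $\inf_z\sup_{E(z)}|g-m(g)|=0$ for every tuple $g$. Thus \eqref{image} and Theorem~\ref{below} give $\iota(\Z)=\M_1$. By Theorem~\ref{below} and Proposition~\ref{reduce}, the characters of $\T$ are exactly the maps $S\mapsto\tilde S(x)$ with $x\in\Z$. A character is determined by its restriction to $H^\infty$, so restriction is a homeomorphism of the character space onto $\M_1$. All the assertions now follow from the Gelfand--Naimark theorem for $\T/\CT$.
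\end{proof}

\begin{corollary}\label{plane}
Every plane domain with $L^2_a\ne\{0\}$ has the Berezin property.
\end{corollary}

\begin{proof}
Condition (b) of Proposition~\ref{reduce} holds on reduced domains. It is unchanged by a M\"obius transformation and by the removal of a relatively closed polar set.
\end{proof}

On the ball and similar domains, the set $\Z$ itself has a geometric description. For the disk, the next corollary shows that $\Z=\iota^{-1}(\M_1)$, so Theorem~\ref{main} contains the theorem of Axler and Zheng.

\begin{corollary}
Suppose $\Omega$ is uniformly squeezing and $x\in\beta\Omega$. Then $x\in\Z$ if and only if $\sup_{E(z)}|g-g(z)|\to0$ as $z\to x$ for every $g\in H^\infty$.
\end{corollary}

\begin{proof}
Sufficiency follows from Lemma~\ref{chart}(c), applied to a fixed multiple of $g-g(z)$. For necessity, suppose $\var_g(z_j)\to0$. The functions $F_j=(k_{z_j}\circ\Phi_{z_j})J\Phi_{z_j}$ are bounded in $L^2(\B)$, and $|F_j(0)|$ is bounded away from $0$ by Lemma~\ref{chart}(b). Also $(g\circ\Phi_{z_j}-g(z_j))F_j\to0$ in $L^2(\B)$. The argument used for \eqref{local} gives $\sup_{E(z_j)}|g-g(z_j)|\to0$.
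\end{proof}

\section{Failure on Pseudoconvex Domains}

By Proposition~\ref{reduce}, a counterexample is a tuple that is bounded below on the normalized kernels but not on $L^2_a$. Our examples have a circular symmetry. One Fourier mode contains functions on which the tuple is small, while another mode takes a fixed share of every kernel that matters. The second mode is made large by a double cover with very many branch points, a device reminiscent of Myrberg's Riemann surface.

Let $W$ be a bounded domain and $N\subset W$ a proper analytic subset. Let $q$ be holomorphic and zero-free on $W\setminus N$. Let $b$ be holomorphic on $W$, with $0<|b|\le e^{-c}$ for some $c>0$. Consider the domain
\begin{equation}\label{hartogs}
\{(z,w)\in\C\times(W\setminus N):|b(w)|<|z^2/q(w)|<1\},
\end{equation}
on which $g_1=z^2/q$ and $g_2=b/g_1$ are bounded by $1$. Put
\[
\Lambda(w)=\sup_f\frac{|f(w)|^2|q(w)|}{\int_W|f|^2|q|\,dV},
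\]
where $f$ runs over the nonzero holomorphic functions on $W\setminus N$.

\begin{lemma}\label{modes}
On the domain \eqref{hartogs},
\begin{equation}\label{lower}
\|(g_1,g_2)k_{(z,w)}\|^2\ge\frac13\cdot\frac{c|b(w)|\Lambda(w)}{c|b(w)|\Lambda(w)+K_W(w)}.
\end{equation}
If $F=f(w)/z$, then
\begin{equation}\label{upper}
\|F\|^2=\pi\int_W|f|^2\log\frac1{|b|}\,dV,\qquad\|(g_1,g_2)F\|^2\le\pi\int_W|f|^2\,dV.
\end{equation}
\end{lemma}

\begin{proof}
For each integer $j$, let $H_j$ consist of the functions in $L^2_a$ of the form $z^{j-1}f(w)$. Then $L^2_a=\bigoplus H_j$, and the summands remain orthogonal with the weight $|g_1|^2+|g_2|^2$. Using $t=|g_1|$ as the radial variable, we get
\[
\|z^{j-1}f\|^2=\pi\int_W|f|^2|q|^j\int_{|b|}^1t^{j-1}\,dt\,dV.
\]
Multiplication by $g_1$ or $g_2$ inserts the factor $t^2$ or $|b|^2/t^2$. The case $j=0$ gives \eqref{upper}.

For $j\ge1$, the mean of $t^2$ against $t^{j-1}\,dt$ on $(|b|,1)$ is at least $j/(j+2)\ge1/3$. The substitution $t\mapsto|b|/t$ gives the same bound for $|b|^2/t^2$ when $j\le-1$. Let $K^j$ be the diagonal of the kernel of $H_j$, evaluated at $(z,w)$. The component of $k_{(z,w)}$ in $H_j$ has squared norm $K^j/K$. So the left side of \eqref{lower} is at least
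\[
\frac13\Bigl(1-\frac{K^0}K\Bigr)\ge\frac13\cdot\frac{K^1}{K^0+K^1}.
\]
The norm formula gives $\pi|z|^2K^1\ge|b|\Lambda$. Since $N$ is removable for square integrable holomorphic functions, it also gives $\pi|z|^2K^0\le K_W/c$.
\end{proof}

We make $\Lambda$ large by giving $q$ many zeros, each with a pole very close to it. The constants in the next lemma are absolute.

\begin{lemma}\label{dipole}
Suppose the disks $D(a_i,2\rho_i)\subset D$ are disjoint and locally finite in $D$, with $\rho_i\le1/10$. Put $a_i'=a_i+\rho_i^3$, $D_i=D(a_i,\rho_i)$, and
\[
q(w)=\prod_i\frac{w-a_i}{w-a_i'}.
\]
\begin{enumerate}
\item[(a)] We have $|q|\asymp1$ off $\bigcup D_i$, and $|q|\asymp|w-a_i|/|w-a_i'|$ on $D_i$.
\item[(b)] We have $\int_D|q|\,|w-a_i|^{-2}\,dV\lesssim\log(1/\rho_i)$.
\item[(c)] If $w\in\bigcup D(a_i,10\rho_i)$ is not a zero or pole of $q$, then there is $i$ with $w\in D(a_i,10\rho_i)$ and $|q(w)|\,|w-a_i|^{-2}\gtrsim\rho_i^{-2}$.
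\end{enumerate}
\end{lemma}

\begin{proof}
Off $D_i$, the reciprocal of the $i$th factor differs from $1$ by at most $\rho_i^2$. Comparing areas gives $\sum\rho_i^2\le1/4$. This proves convergence and (a).

The part of the integral in (b) over $D_i$ is comparable to
\[
\int_{D_i}\frac{dV}{|w-a_i|\,|w-a_i'|}\lesssim\log(1/\rho_i).
\]
For $l\ne i$, we have $|w-a_i|\asymp|a_l-a_i|$ on $D_l$, and $\int_{D_l}|q|\,dV\lesssim\rho_l^2$. So the rest of the integral is at most a constant times $\int_{D\setminus D_i}|w-a_i|^{-2}\,dV$, which proves (b).

For (c), choose $i$ with $w\in D_i$ if there is one. Otherwise choose any $i$ with $w\in D(a_i,10\rho_i)$. In both cases (a) gives the estimate.
\end{proof}

We can now show that Corollary~\ref{plane} is special to one variable.

\begin{theorem}\label{two}
For every $n\ge2$ there is a bounded pseudoconvex domain in $\C^n$ that does not have the Berezin property.
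\end{theorem}

\begin{proof}
Let $\Delta$ be the horodisk $\{|1-w|^2<1-|w|^2\}$, and put $\rho(w)=(1-|w|)^{6/5}/100$. The Vitali covering lemma gives points $a_i\in\Delta$, with $\rho_i=\rho(a_i)$, such that the disks $D(a_i,2\rho_i)$ are disjoint and the disks $D(a_i,10\rho_i)$ cover $\Delta$. Take $q$ from Lemma~\ref{dipole}, and let $N$ be its set of zeros and poles. Let $\Omega$ be the domain \eqref{hartogs} with
\[
W=D,\qquad b(w)=\Bigl(\frac{1-w}4\Bigr)^{1/5}.
\]
It is pseudoconvex, being defined in $(\C\setminus\{0\})\times(D\setminus N)$ by $|g_1|<1$ and $|g_2|<1$.

The disks $D_i$ with $y<1-|a_i|\le2y$ have area comparable to $y^{12/5}$ and lie in a set of area $O(y^{3/2})$. So there are $O(y^{-9/10})$ of them. Summing over dyadic $y$ shows that $(a_i')$ is the zero sequence of a Blaschke product $B$. Since $|B(w)|\le|w-a_i'|/(1-|a_i'|)$, Lemma~\ref{dipole}(a) shows that $qB$ is bounded. Hence $(z,w)\mapsto(zB(w),w)$ maps $\Omega$ biholomorphically onto a bounded domain.

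Put $g_3=\exp\bigl(-\frac{1+w}{1-w}\bigr)$ and $g=(g_1,g_2,g_3)$. If $w\notin\Delta$, then $\|gk_{(z,w)}\|\ge|g_3(w)|\ge1/e$. If $w\in\Delta$, test $\Lambda$ with the functions $1/(w-a_i)$. Lemma~\ref{dipole} gives
\[
|b(w)|\Lambda(w)\gtrsim\frac{(1-|w|)^{1/5}}{\rho(w)^2\log(1/\rho(w))}\gtrsim\frac1{(1-|w|)^2}\gtrsim K_D(w).
\]
By \eqref{lower}, we conclude that $\inf\|gk_{(z,w)}\|>0$.

It remains to see that $g$ is not bounded below. For $0<x<1$, put $\psi_x(\zeta)=(\zeta+x)/(1+x\zeta)$ and $F_x=(\psi_x^{-1})'(w)/z$. Let $L_x=\frac15\log\frac4{1-x}$. Then
\[
\log\frac1{|b(\psi_x(\zeta))|}=L_x+\frac15\log\Bigl|\frac{1+x\zeta}{1-\zeta}\Bigr|,
\]
and the last term is bounded in $L^1(D)$. As $x\to1$, we have $L_x\to\infty$ and $g_3\circ\psi_x\to0$ boundedly on $D$. Changing variables in \eqref{upper} gives
\[
\|F_x\|^2=\pi^2L_x+O(1),\qquad\|(g_1,g_2)F_x\|^2\le\pi^2,\qquad\|g_3F_x\|^2=o(L_x).
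\]
Thus $\|gF_x\|/\|F_x\|\to0$. This settles the case $n=2$, and the same tuple works on $\Omega\times D^{n-2}$.
\end{proof}

The boundary of this domain is far from smooth. To obtain a smooth example, we first reproduce the phenomenon on polynomial polyhedra.

\begin{lemma}\label{block}
For each $\eps>0$ there is a polynomial map $p\colon\C^3\to\C^4$, with nonconstant components, such that
\begin{enumerate}
\item[(a)] $Y=\{\max_i|p_i|<1\}$ is a bounded domain, and the polynomials are dense in $L^2_a(Y)$;
\item[(b)] $\|pk_\xi\|^2\ge1/6$ for all $\xi\in Y$;
\item[(c)] $\|pP\|^2<\eps\|P\|^2$ for some polynomial $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1/10)$ and a positive integer $m$ such that
\[
\frac1{\log(1/(3\eta))}+\frac4{m+1}<\eps.
\]
A polynomial $h$ and a number $\delta>0$ will be chosen below. In coordinates $(x,y,u)$, put
\[
w=\frac{xy}\eta-2,\qquad s=\frac{yu^2-h(w)}\delta,\qquad p=(y,x,w^m,s^m).
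\]
The sets $Y_r=\{\max|p_i|<r\}$ are bounded for $r\le3/2$, because $|y|\ge\eta/3$ on them. Put $H=h(w)+\delta s$. The map $(x,y,u)\mapsto(1/u,w,s)$ takes $Y\setminus\{u=0\}$ biholomorphically onto the domain \eqref{hartogs} with
\[
W=D^2,\qquad N=\{H=0\},\qquad q=1/H,\qquad b=\eta(2+w),\qquad c=1.
\]
Under this map, $y=g_1$ and $x=g_2$. Hence $Y$ is connected. Since $\{u=0\}$ is removable, Lemma~\ref{modes} applies to $L^2_a(Y)$.

By \eqref{convex}, $K_{Y_r}(\xi)\to K_Y(\xi)$ as $r\downarrow1$. The squared distance in $L^2(Y)$ between the kernels of $Y_r$ and $Y$ at $\xi$ is at most $K_Y(\xi)-K_{Y_r}(\xi)$. By the Oka--Weil theorem, the former kernel is a uniform limit of polynomials on $Y$. This proves (a). Part (c) follows from (a) and \eqref{upper} with $f=1$, since $\log(1/|b|)$ lies between $\log(1/(3\eta))$ and twice that number.

Let $X=\{|w|\le2^{-1/m},\ |s|\le2^{-1/m}\}$ and $A=\eta^{-1}\max_XK_W$. Where $(w,s)\notin X$, we have $|p|\ge1/2$. So by \eqref{lower} and continuity, (b) will follow if $\Lambda\ge A$ on $X\setminus N$.

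Apply Lemma~\ref{dipole} to finitely many points $a_i$, with a common radius $\rho$, such that the disks $D(a_i,10\rho)$ cover $\{|w|\le2^{-1/m}\}$. Put
\[
h=\prod_i(w-a_i)(w-a_i'),\qquad f_i=\prod_{l\ne i}(w-a_l).
\]
Then $|f_i|^2/|h|$ is the function estimated in parts (b) and (c) of that lemma. If $\rho$ is small, each point of $X$ therefore satisfies
\[
|f_i(w)|^2>A|h(w)|\int_W\frac{|f_i|^2}{|h|}\,dV
\]
for some $i$. This includes the zeros of $h$, since $f_i$ vanishes at neither $a_i$ nor $a_i'$. We have $\int_D|h+\delta s|^{-1}\,dV(s)\le4\pi/|h|$, so $\int_W|f_i|^2/|H|\,dV\to\int_W|f_i|^2/|h|\,dV$ as $\delta\to0$, by dominated convergence. Because $X$ is compact, the displayed condition persists with $H$ in place of $h$ for small $\delta$. Thus $\Lambda\ge A$ on $X\setminus N$.
\end{proof}

We now make a sequence of these polyhedra appear at successive scales near one boundary point. The strategy of building a smooth domain from increasingly bad pieces is that of Sibony's corona counterexample \cite{Sib}.

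\begin{theorem}\label{smooth}
There is a bounded pseudoconvex domain in $\C^4$, with $C^\infty$ boundary, that does not have the Berezin property.
\end{theorem}

\begin{proof}
Take $p^j,Y_j,P_j$ from Lemma~\ref{block} with $\eps=1/j$. After affine changes of variable, we may assume that $\B\supset Y_1\supset Y_2\supset\cdots$. Let $\theta\ge0$ be a smooth convex function on $\mathbb R$ with zero set $(-\infty,1]$ and with $\theta(4)=2$. Put $\varphi_0(\xi)=\theta(|\xi|^2)$ and $\varphi_j=\sum_i\theta(|p^j_i|^2)$. Define
\[
\Omega=\Bigl\{(\xi,v)\in\C^3\times\C:\varphi_0(\xi)+\sum_{j\ge1}c_j\varphi_j(\xi)+|v-1|^2<1\Bigr\},
\]
and let $\Omega_j$ be the set obtained by stopping the sum at $j$. All these sets lie in $2\B\times\HH$, where $\HH$ is the right half-plane. We take the numbers $c_j>0$ so small that the series converges in $C^\infty(\C^3)$ and has small $C^1$ norm on $2\B$. The defining function is then a small plurisubharmonic perturbation of a convex function, and its radial derivative about $(0,1)$ is positive wherever its value is $1$. So $\Omega$ is star-shaped, smoothly bounded, and pseudoconvex.

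Our tuple is $g=(B,h)$, where
\[
B=\prod_j\Bigl(\frac{v-t_j}{v+t_j}\Bigr)^j,\qquad h=\sum_j\gamma_j(v)p^j(\xi),\qquad\gamma_j=\frac{s_j}{s_j+v}\cdot\frac v{s_{j+1}+v}.
\]
The positive parameters will be chosen in the order $c_1,s_1,t_1,c_2,\dots$, each subject to finitely many upper bounds. Put $A_j=\sup_{2\B}|p^j|$. We require that $t_j\le2^{-j}$, $s_{j+1}\le s_j/2$, and $s_jA_j\le2^{-j}c_j$. On $\HH$,
\begin{equation}\label{gamma}
|\gamma_j|\le\min\Bigl(1,\frac{s_j}{|v|},\frac{|v|}{s_{j+1}}\Bigr),\qquad|1-\gamma_j|\le\frac{|v|}{s_j}+\frac{s_{j+1}}{|v|},
\end{equation}
and so $\sum|\gamma_j|\le5$. On $\Omega$ we have $c_j\varphi_j<2|v|$. If $|v|\le c_j$, it follows that $|p^j|\le4$. If $|v|>c_j$, then $|\gamma_jp^j|\le2^{-j}$. Thus $|h|\le21$ on $\Omega$.

Fix $j$, and suppose that the parameters up to $s_j$ have been chosen. For a set $X\subset\C^4$, write $X[t]=\{(\xi,\tau):(\xi,t\tau)\in X\}$. Put $Z=Y_j\times\HH$ and
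\[
B_j(\tau)=\Bigl(\frac{\tau-1}{\tau+1}\Bigr)^j,\qquad R_j=\{|B_j|\le e^{-2^{-j}}\},\qquad F_j=\frac{P_j(\xi)}{(1+\tau)^2}.
\]
We claim that there are $\delta\in(0,1/4)$ and a compact set $X=X'\times X''\subset Z$, with $X'\supset\{|p^j|\le1/2\}$ and $X''\supset R_j$, that have the following property. Suppose $t<\delta$, $U$ is a domain with $X\subset U\subset\Omega_j[t]$, and $f$ is a tuple on $U$ with $|f|\le21$ and with $|f-p^j|\le\delta$ on $X$. Then, in $L^2_a(U)$,
\begin{equation}\label{stable}
\begin{gathered}
\|(B_j,f)F_j\|^2\le(2/j)\|F_j\|^2,\\
\|fk_\zeta\|^2\ge1/7\quad\text{for }\zeta\in\{|p^j|\le1/2\}\times R_j.
\end{gathered}
\end{equation}

If the claim is false, take counterexamples $U_l,f_l$ with $\delta\to0$ and with the sets $X$ exhausting $Z$. We have $c_j\varphi_j<2t|\tau|$ on $\Omega_j[t]$, and $\{\varphi_j=0\}\setminus Y_j$ has measure zero. Hence $1_{U_l}\to1_Z$ almost everywhere. If $F$ is a polynomial in $\xi$ times a function in $L^2_a(\HH)$, then $F1_{U_l}\to F1_Z$ in $L^2(\C^4)$ by dominated convergence. Likewise, the ratio $\|(B_j,f_l)F_j\|^2/\|F_j\|^2$ tends to a limit less than $1/j+1/(j+1)$. So the first inequality in \eqref{stable} holds for large $l$.

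Now let $\zeta_l\to\zeta\in Z$, and extend the kernel of $U_l$ at $\zeta_l$ by zero. These kernels are bounded in $L^2(\C^4)$. Any weak limit point vanishes off $Z$, is holomorphic on $Z$, and reproduces at $\zeta$ the functions $F$ just described. Those functions span a dense subspace of $L^2_a(Z)$, so the kernels converge weakly to the kernel of $Z$ at $\zeta$. The convergence is locally uniform on $Z$, and evaluation at $\zeta_l$ shows that the norms converge. Hence the kernels converge in $L^2$. Lemma~\ref{block}(b) now gives $\lim\|f_lk_{\zeta_l}\|^2\ge1/6$. By compactness, the second inequality in \eqref{stable} also holds for large $l$. This contradiction proves the claim.

The functions $\varphi_0,\dots,\varphi_j$ vanish on $Y_j$. So we can choose $t_j<\delta$ such that $X\subset\Omega_j[t_j]$ and
\[
\sum_{l<j}\frac{A_l|v|}{s_{l+1}}+\frac{A_j|v|}{s_j}<\frac\delta2\quad\text{for }v\in t_jX''.
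\]
We require the later parameters to be so small that $X\subset\Omega[t_j]$ and
\[
\frac{A_js_{j+1}}{|v|}+\sum_{l>j}\frac{A_ls_l}{|v|}<\frac\delta2\quad\text{for }v\in t_jX''.
\]
By \eqref{gamma}, $|h-p^j|<\delta$ at all points of $\Omega$ with $v\in t_jX''$. Thus \eqref{stable} holds with $U=\Omega[t_j]$ and $f(\xi,\tau)=h(\xi,t_j\tau)$.

Since $|B(t_j\tau)|\le|B_j(\tau)|$, the first inequality in \eqref{stable} shows that $g$ is not bounded below. On the other hand, suppose $|g(\xi,v)|<1/4$. Then $|B(v)|<1/e$, so $v\in t_jR_j$ for some $j$. It follows that $|p^j(\xi)|\le1/2$, and \eqref{stable} gives $\|gk_{(\xi,v)}\|^2\ge1/7$. At every other point, $\|gk_{(\xi,v)}\|\ge|g(\xi,v)|\ge1/4$. Proposition~\ref{reduce} completes the proof.
\end{proof}

We do not know whether a smoothly bounded pseudoconvex counterexample exists in $\C^2$ or $\C^3$, or whether one of finite type exists in any dimension.

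\end{document}
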